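\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\medbreak}

\title{Excluding pairs of nebulae: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In its directed form, the Erd\H{o}s-Hajnal conjecture predicts that forbidding any fixed subtournament forces a transitive subtournament of polynomial size. Choromanski proved this conclusion when two nebulae of different kinds (left, right or central) are forbidden. We give a short proof of his theorem whose only outside tool is Ramsey's theorem for triples. The main step is to choose greedily a single star for each triple of sets in a sparse structure, and to apply Ramsey's theorem just once, after all the stars have been chosen. Like the original argument, ours also finds two sets of linear size, one complete to the other.
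\end{abstract}

\noindent{\bf Keywords:} the Erd\H{o}s-Hajnal conjecture, nebulae, pairs of tournaments, Ramsey's theorem

\section{Introduction}

Erd\H{o}s and Hajnal \cite{eh} conjectured that graphs with a forbidden induced subgraph have cliques or stable sets of polynomial size. Alon, Pach and Solymosi \cite{aps} showed that this is equivalent to a statement about tournaments. Berger, Choromanski and Chudnovsky \cite{bcc} verified that statement for the tournaments called galaxies. Choromanski \cite{pairs} then studied what happens when two tournaments are forbidden at once, and further pairs were treated by Zayat and Ghazal \cite{zg}. Here we give a short proof of the main theorem of \cite{pairs}. We begin with the definitions needed to state it.

All tournaments are finite and nonempty. We write $|T|$ for the number of vertices of $T$, and $T|X$ for the subtournament induced by $X\subseteq V(T)$. If $(u,v)\in E(T)$, then $v$ is an \emph{out-neighbor} of $u$ and $u$ is an \emph{in-neighbor} of $v$. For disjoint $A,B\subseteq V(T)$, we call $A$ \emph{complete to} $B$ if all edges between them go from $A$ to $B$. A tournament is \emph{transitive} if it has no directed cycle. It is \emph{$H$-free} if none of its subtournaments is isomorphic to $H$, and \emph{$\mathcal C$-free} if it is $H$-free for all $H\in\mathcal C$. A class $\mathcal C$ has the \emph{Erd\H{o}s-Hajnal property} if, for some $\epsilon>0$, every $\mathcal C$-free tournament $T$ has a transitive subtournament with at least $|T|^{\epsilon}$ vertices. The directed conjecture reads as follows.

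\begin{theorem}
{\bf Conjecture.} For every tournament $H$, the class $\{H\}$ has the Erd\H{o}s-Hajnal property.
\end{theorem}

Given an ordering $(u_1,\dots,u_h)$ of $V(H)$, the \emph{graph of backward edges} joins $u_i$ and $u_j$, for $i<j$, when $(u_j,u_i)\in E(H)$. The ordering and this graph determine $H$. In this paper a \emph{star} is an induced three-vertex path, and its \emph{center} is its vertex of degree two. A star with ordered vertices has \emph{type} $p\in\{1,2,3\}$ if the center is the $p$th of them. We call $H$ a \emph{nebula of type $p$} if, under some ordering, each component of its graph of backward edges is a single vertex or a star of type $p$. Nebulae of types $1$, $2$ and $3$ are the \emph{left}, \emph{central} and \emph{right} nebulae of \cite{pairs}. The three cases of Choromanski's theorem can thus be stated together.

\begin{theorem}\label{main}
Let $H_1$ and $H_2$ be nebulae of types $p$ and $q$ respectively, where $p\neq q$. Then $\{H_1,H_2\}$ has the Erd\H{o}s-Hajnal property.
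\end{theorem}

Let $H^c$ be obtained from $H$ by reversing all edges. Reversing the ordering as well shows that $H$ is a left nebula exactly when $H^c$ is a right nebula. So we also recover the following corollary from \cite{pairs}.

\begin{theorem}
The class $\{H,H^c\}$ has the Erd\H{o}s-Hajnal property for every left or right nebula $H$.
\end{theorem}

The proof in \cite{pairs} uses the regularity lemma to find a sequence of linear-size sets with few backward edges between them. It then runs an algorithm that applies Ramsey's theorem in every phase and stores linearly many disjoint stars. Finally, Tur\'an's theorem selects stars that fit together. Chudnovsky, Scott, Seymour and Spirkl \cite{pure10} later gave a general method for assembling an ordered graph from its components. They first refine the sequence of sets so that the available components are the same in all positions and survive shrinking, and then embed the components one at a time.

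Stronger results on transitive subtournaments are now known. Nguyen, Scott and Seymour proved the conjecture for tournaments built by adding vertices of in-degree or out-degree at most one \cite{nss4}, which include left and right nebulae. They also proved it for two-colorable tournaments \cite{nss6}, which include all nebulae. Either result implies \ref{main}. Both proofs are considerably longer than the one below, and rest on R\"odl's theorem and iterative sparsification. We use neither result.

Our simplification is to \emph{choose the stars first and apply Ramsey's theorem afterwards}. For each triple of sets we pick one star, of whichever of the two types we can find, avoiding the neighbors of the stars already picked. Only boundedly many vertices are picked, so there is always room. The stars fit together by construction, and one application of Ramsey's theorem gives $H_1$ or $H_2$. No storing of stars, refinement of the sequence or Tur\'an argument is needed, and the three cases are handled at once.

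The other ingredients are known ideas, and we prove them in full. The sparse structures come from \cite{bcc,pairs}. We construct them by the greedy embedding argument of Erd\H{o}s and Hajnal \cite{eh}; a construction without the regularity lemma already appears in \cite{poly}. To find a single star we adapt the idea behind the $(i,j)$-triples of \cite{pairs}. Deleting the neighbors of earlier components is as in \cite{pure10}. The induction that turns linear-size complete pairs into transitive sets is standard, and is also used in \cite{pairs}.

The rest of the paper is arranged as follows:
\begin{itemize}
\item Sections 2 and 3 contain a simple reduction and the definition of the structures we work in,
\item Section 4 contains the proof of \ref{main},
\item the Appendix shows that these structures exist.
\end{itemize}

\section{Full nebulae}

A nebula of type $p$ is \emph{full} if, under some ordering, all components of its graph of backward edges are stars of type $p$. Every nebula is a subtournament of a full nebula of the same type. Indeed, after each one-vertex component we may insert two new vertices, make these three vertices a star of type $p$, and direct all other new edges forward. We may also append further stars at the end of the ordering.

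An $H$-free tournament is $H'$-free whenever $H'$ contains $H$. Hence it is enough to prove \ref{main} when $H_1$ and $H_2$ are full and have the same number of vertices.

\section{$(c,\lambda)$-structures}

Let $S_1,\dots,S_t$ be disjoint sets of vertices of a tournament $T$. The \emph{backward graph} $G$ of the sequence $(S_1,\dots,S_t)$ has vertex set $S_1\cup\dots\cup S_t$. It joins $u\in S_i$ and $v\in S_j$, for $i<j$, when $(v,u)\in E(T)$, and it has no edges inside any $S_i$. The sequence is a \emph{strong $(c,\lambda)$-structure} of \emph{length} $t$ if, for every $j$,
\begin{itemize}
\item $|S_j|\ge c|T|$, and
\item each vertex of $G$ has at most $\lambda|S_j|$ neighbors in $S_j$ in the graph $G$.
\end{itemize}

The next fact is proved in the Appendix.

\begin{theorem}\label{structure}
For every tournament $H$, integer $t\ge1$ and $\lambda\in(0,1)$ there is $c\in(0,1]$ such that every $H$-free tournament $T$ with $|T|\ge 1/c$ has a strong $(c,\lambda)$-structure of length $t$.
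\end{theorem}

\section{Excluding two nebulae}

We use Ramsey's theorem \cite{ramsey} in the following form: for every $h\ge3$ there is $t\ge h$ such that, whenever the triples (three-element subsets) of $\{1,\dots,t\}$ are colored with two colors, some $h$-element subset has all its triples of one color.

We derive \ref{main} from the following statement.

\begin{theorem}\label{pair}
Let $H_1$ and $H_2$ be full nebulae of types $p$ and $q$, where $p\ne q$ and $|H_1|=|H_2|=h$. There is $c\in(0,1]$ such that every $\{H_1,H_2\}$-free tournament $T$ with $|T|\ge1/c$ has disjoint sets $A,B\subseteq V(T)$ with $|A|,|B|\ge c|T|/3$ and $A$ complete to $B$.
\end{theorem}

Let us first see why \ref{pair} implies \ref{main}.

\medskip
\Proof
By Section 2 we may assume that \ref{pair} applies. Define $\epsilon>0$ by $(3/c)^\epsilon=2$. We show by induction on $n$ that every $\{H_1,H_2\}$-free tournament $T$ with $n$ vertices has a transitive subtournament with at least $n^\epsilon$ vertices. This is clear for $n=1$. If $2\le n<1/c$, then $n^\epsilon<2$ and any two vertices will do. Otherwise take $A,B$ from \ref{pair} and apply the inductive hypothesis to $T|A$ and $T|B$. Since $A$ is complete to $B$, the union of the two transitive subtournaments obtained is transitive. It has at least $2(cn/3)^\epsilon=n^\epsilon$ vertices.
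\bbox

We now prove \ref{pair}.

\medskip
\Proof
Take $t$ from Ramsey's theorem for $h$, put $\lambda=1/(2t^3)$, and take $c$ from \ref{structure} for $H_1$, $t$ and $\lambda$. Let $T$ be $\{H_1,H_2\}$-free with $|T|\ge1/c$. Let $(S_1,\dots,S_t)$ be a strong $(c,\lambda)$-structure in $T$, with backward graph $G$. For $W\subseteq V(G)$, let $N(W)$ be the set of vertices that have a neighbor in $W$ in the graph $G$. The choice of $\lambda$ gives
\begin{equation}\label{sparse}
|N(W)\cap S_j|\le |S_j|/4\quad\text{for all $j$, whenever } |W|\le t^3/2.
\end{equation}
Call a subset of $S_j$ \emph{large} if it has at least $|S_j|/3$ vertices. If $i<j$ and $G$ has no edge between large sets $A\subseteq S_i$ and $B\subseteq S_j$, then $A$ is complete to $B$ in $T$ and we are done. So suppose, for a contradiction, that
\begin{equation}\label{edge}
\text{$G$ has an edge between any large subsets of two different sets $S_i,S_j$.}
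\end{equation}

\medskip
\noindent{\bf Choosing the stars.}
For every triple $e$ of $\{1,\dots,t\}$ we choose a star $P_e$ in $G$ so that:
\begin{itemize}
\item $P_e$ has one vertex in $S_i$ for each $i\in e$, and has type $p$ or $q$ when its vertices are ordered by these indices;
\item $G$ has no edge between $P_e$ and $P_f$ for $e\neq f$.
\end{itemize}
We treat the triples one at a time. Let $e=\{i_1<i_2<i_3\}$ be the next triple, and let $U$ be the set of vertices of the stars chosen so far. Then $|U|+1\le3\binom t3\le t^3/2$. Write $\{1,2,3\}=\{p,q,r\}$ and put
\[
X=S_{i_p}\setminus N(U),\qquad Y=S_{i_r}\setminus N(U),\qquad Z=S_{i_q}\setminus N(U).
\]
By \eqref{sparse}, each of these contains at least three quarters of its set $S_i$. In particular $Y$ is large, so $X\setminus N(Y)$ is not large, by \eqref{edge}. Since $\frac34-\frac13>\frac13$, the set $X\cap N(Y)$ is large.

We can therefore choose a minimal set $Y'\subseteq Y$ such that at least one of $X\cap N(Y')$ and $Z\cap N(Y')$ is large. By the symmetry between $p$ and $q$, assume that $X\cap N(Y')$ is large. Pick any $y_0\in Y'$. Every vertex of $S_{i_q}$ outside $Z\setminus N(Y')$ lies in
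\[
N(U\cup\{y_0\})\qquad\text{or}\qquad Z\cap N(Y'\setminus\{y_0\}).
\]
The first set contains at most a quarter of $S_{i_q}$, by \eqref{sparse}. The second contains less than a third of it, by the minimality of $Y'$. Hence $Z\setminus N(Y')$ is large.

By \eqref{edge}, $G$ has an edge $xz$ with $x\in X\cap N(Y')$ and $z\in Z\setminus N(Y')$. Let $y\in Y'$ be a neighbor of $x$. Then $y$ is not adjacent to $z$, so $\{x,y,z\}$ induces a star with center $x\in S_{i_p}$, that is, a star of type $p$. (The symmetric case gives type $q$.) None of its vertices lies in $N(U)$, so we may take it as $P_e$.

\medskip
\noindent{\bf Applying Ramsey's theorem.}
Color each triple $e$ by the type of $P_e$. By the choice of $t$, there are indices $j_1<\dots<j_h$ all of whose triples have the same color. By symmetry, assume that this color is $p$. Let $(u_1,\dots,u_h)$ be an ordering of $H_1$ under which all components of the graph of backward edges are stars of type $p$. For each such component $\{u_k,u_l,u_m\}$, take the star $P_{\{j_k,j_l,j_m\}}$.

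The components partition $V(H_1)$, so the stars taken have altogether exactly one vertex $w_k$ in each $S_{j_k}$. The graph of backward edges of $T|\{w_1,\dots,w_h\}$ under the ordering $(w_1,\dots,w_h)$ is the subgraph of $G$ induced by these vertices. It consists of the stars taken, all of type $p$, with no edges between them. Thus $u_k\mapsto w_k$ is an isomorphism from $H_1$ to a subtournament of $T$, a contradiction.
\bbox

\section{Appendix}

It remains to prove \ref{structure}.

\medskip
\Proof
We use induction on $t$. For $t=1$ take $c=1$ and $S_1=V(T)$. Let $t>1$, let $c_0$ be the constant for $t-1$, and let $V(H)=\{u_1,\dots,u_h\}$. Put
\[
\mu=\frac{\lambda c_0}{2},\qquad c=\frac{c_0\mu^h}{4h^2}.
\]
Let $T$ be $H$-free with $n\ge1/c$ vertices, and put $m=cn/c_0$. Then $m\ge1/c_0$ and $m\ge cn$.

Choose disjoint sets $V_1,\dots,V_h\subseteq V(T)$, each of size $\lfloor n/h\rfloor\ge n/(2h)$. We try to embed $H$ in steps $i=1,\dots,h$. At step $i$ we look for a vertex $v_i\in V_i$ that, for every $j>i$, has at least $\mu|V_j|$ in-neighbors and at least $\mu|V_j|$ out-neighbors in $V_j$. We then replace each $V_j$ with $j>i$ by the set of out-neighbors of $v_i$ in $V_j$ if $(u_i,u_j)\in E(H)$, and by the set of its in-neighbors in $V_j$ otherwise. Throughout, all the sets have size at least $\mu^hn/(2h)=2hm$.

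If every step succeeded, $v_1,\dots,v_h$ would induce a copy of $H$. So some step $i$ fails. Each vertex of $V_i$ then fails for some index $j>i$ and one of two directions. By the pigeonhole principle there are a set $A\subseteq V_i$ with $|A|\ge|V_i|/(2h)\ge m$, and a set $B=V_j$ with $j>i$, such that either
\begin{itemize}
\item every vertex of $A$ has fewer than $\mu|B|$ in-neighbors in $B$, or
\item every vertex of $A$ has fewer than $\mu|B|$ out-neighbors in $B$.
\end{itemize}

Consider the first case. Let $B'$ be the set of vertices of $B$ with at most $2\mu|A|$ out-neighbors in $A$. Fewer than $\mu|A||B|$ edges go from $B$ to $A$, so $|B'|\ge|B|/2\ge m\ge1/c_0$. By induction, $T|B'$ has a strong $(c_0,\lambda)$-structure $(S_2,\dots,S_t)$. For $2\le k\le t$ we have $|S_k|\ge c_0|B|/2\ge c_0m=cn$. Moreover, each vertex of $A$ has fewer than $\mu|B|\le\lambda|S_k|$ in-neighbors in $S_k$, and each vertex of $S_k$ has at most $2\mu|A|\le\lambda|A|$ out-neighbors in $A$. Hence $(A,S_2,\dots,S_t)$ is a strong $(c,\lambda)$-structure in $T$.

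In the second case the same argument, with in-neighbors and out-neighbors exchanged, gives the structure $(S_2,\dots,S_t,A)$.
\bbox

\end{document}
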